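\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage[american]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\res}{\mathrm{res}}

\begin{document}

\title{The sharp uniqueness class for NLS with non-decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine how fast solutions of the nonlinear Schrödinger equation (NLS) on the line, with odd power $p\geq 5$ and either sign, may grow at infinity without losing uniqueness. Under a mild bound on the local $H^1$ norm, solutions with $|u|\lesssim h(|x|)$ are unique if and only if $\int^\infty r^{-1}h(r)^{1-p}\,dr=\infty$. When the integral converges, we construct a continuum of smooth solutions with the same past, all of whose derivatives grow more slowly than any power of $|x|$. The threshold $(\log|x|)^{1/(p-1)}$ equals the growth rate of the Gibbs field exactly for the quintic equation.
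\end{abstract}

\section{Introduction}

The subject of this paper is uniqueness for the nonlinear Schrödinger equation
\begin{equation}\label{eq:NLS}
    iu_t+u_{xx}=F(u):=\pm|u|^{p-1}u,\qquad x\in\R,
\end{equation}
when $u$ does not decay at infinity. Such solutions describe signals of infinite length in an optical fiber, and wave fields of positive density in statistical physics. Since the Schrödinger equation has no finite speed of propagation, one has to ask whether information can arrive from spatial infinity.

Much is known for bounded data. A periodic signal with a localized defect was studied by Chaichenets, Hundertmark, Kunstmann and Pattakos \cite{teeth}, and Klaus and Kunstmann \cite{KK} proved global wellposedness of the defocusing equation in $H^1(\R)+H^s(\T)$. General bounded data were taken up by Dodson, Soffer and Spencer \cite{DSS}. For the integrable cubic equation there are now global flows in $M^{\infty,1}(\R)$ in the defocusing case \cite{Klaus}, and for data in $W^{5,\infty}(\R)$ with both signs \cite{KWXZ}.

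Stationary random fields, however, are usually unbounded. Gaussian fields grow like $(\log|x|)^{1/2}$, and samples of the defocusing Gibbs measure like $(\log|x|)^{2/(p+3)}$. The Gibbs dynamics on the line was constructed by Bourgain \cite{Bourgain} for $p\leq3$ and by Bringmann and Staffilani \cite{BS} for $p\leq5$. These papers are the closest to ours. Their uniqueness proof is a Gronwall argument which uses $|u|^{p-1}\lesssim\log|x|$, and this is what limits the power. The linear equation has uniqueness among all tempered distributions, so one might suspect that the logarithm is a defect of the method, at least for smooth solutions.

We show that it is not. Let $h:[0,\infty)\to[1,\infty)$ be nondecreasing, and consider solutions which satisfy
\begin{equation}\label{eq:class}
    |u(t,x)|\leq Ch(|x|),\qquad \|u(t)\|_{H^1(-R,R)}\leq CR^{\sigma}\quad(R\geq1)
\end{equation}
for some $C$ and some $\sigma<1$. \emph{For odd $p\geq5$, uniqueness holds in the class \eqref{eq:class} if and only if}
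\begin{equation}\label{eq:osgood}
    \int_1^\infty\frac{dr}{r\,h(r)^{p-1}}=\infty .
\end{equation}
Sufficiency (Theorem \ref{thm:unique}) is a short variant of the argument in \cite{Bourgain,BS}. Our main result is necessity (Theorem \ref{thm:main}). If \eqref{eq:osgood} fails, a continuum of smooth solutions coincide for $t\leq0$ and separate afterwards. They obey $\|u(t)\|_{H^k(-R,R)}\lesssim_{k,\varepsilon}R^\varepsilon$ for all $k$ and $\varepsilon>0$, so they only just miss having finite energy. To our knowledge this is the first example of nonuniqueness for smooth solutions of NLS with derivatives of tempered growth. It is unrelated to nonuniqueness at low regularity \cite{Christ}. Condition \eqref{eq:osgood} plays the role which Täcklind's condition \cite{Tacklind} has for the heat equation, but here the phenomenon is purely nonlinear.

In particular, Gaussian growth does not imply uniqueness for any odd $p\geq5$, and the growth of the Gibbs field does not imply it for any odd $p\geq7$. Our data are specially constructed, and their derivatives grow faster than a power of the logarithm. We do not claim that uniqueness fails almost surely for either random field. The construction also does not cover $p=3$.

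The main idea is a chain of amplifiers. Near $x=2R_j$, where $R_{j+1}=R_j^{16}$, we let $p-1$ pulses of height comparable to $h(R_j)$ cross. We call them \emph{drivers}. While they overlap, a weak signal at frequency zero grows at the rate $h(R_j)^{p-1}$. Then $p-1$ very weak and very fast pulses, the \emph{pumps}, convert part of the signal into a fast wave, the \emph{messenger}. It travels to $x=2R_{j-1}$, where a second set of pumps converts it back. The transmission loses a power of $R_j$, which the next amplifier recovers in a time of roughly $\log R_j/h(R_{j-1})^{p-1}$. These times are summable exactly when \eqref{eq:osgood} fails. A signal of size zero at infinity then becomes visible in finite time. This is a spatial version of the loss of predictability proposed by Lorenz \cite{Lorenz} for cascades in scale.

The difficulty is to find an exact solution which behaves in this way. On the line, every fast pulse has to cross all amplifiers closer to the origin. There our control of the solution is far worse than what the distant amplifiers tolerate. We therefore use a resonance in which all fast waves move to the left, and prove a one-sided stability estimate which keeps errors from traveling back.

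Several tools come from elsewhere. We use multiphase geometric optics as in \cite{JMR,CDS}, and an iteration stopped after many steps as in \cite{Neishtadt}. The use of generic frequencies with prescribed resonances follows \cite{CKSTT}, and six-wave resonances in one dimension were exploited in \cite{GT}.

Section \ref{sec:unique} contains the uniqueness proof. We choose the frequencies in Section \ref{sec:res}, build the chain to leading order in Section \ref{sec:chain}, and correct it to high order in Section \ref{sec:approx}. The exact solutions are obtained in Section \ref{sec:main}. The proofs are self-contained.

\section{Uniqueness}\label{sec:unique}

Throughout, $\chi$ is a cutoff of Gevrey class $2$ with $0\leq\chi\leq1$, equal to one on $[-\frac12,\frac12]$ and supported in $[-1,1]$.

\begin{theorem}\label{thm:unique}
    Let $p>1$ and assume \eqref{eq:osgood}. Two solutions of \eqref{eq:NLS} in $C([0,T],H^1_{\mathrm{loc}}(\R))$ which satisfy \eqref{eq:class} and have the same initial data are equal.
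\end{theorem}
\begin{proof}
    Let $w$ be their difference and $n(t,R)=\|\chi(\cdot/R)w(t)\|_{L^2}$. Pairing the equation for $w$ with $\chi(\cdot/R)^2w\in H^1$ gives
    \[
        \partial_tn\leq Ch(R)^{p-1}n+CR^{\sigma-1}.
    \]
    Put $\delta=(1-\sigma)/2$, $r_k=\exp(2^k)$ and $\tau_k=\min(1,c2^kh(r_k)^{1-p})$ with $c>0$ small. If $k$ is large and $n(t,r_k)\leq r_k^{-\delta}$, then for $t\leq t'\leq t+\tau_k$
    \[
        n(t',r_{k-1})\leq n(t',r_k)\leq 2r_k^{-\delta+Cc}\leq r_{k-1}^{-\delta}.
    \]
    The part of \eqref{eq:osgood} over $[r_k,r_{k+1}]$ is at most $2^kh(r_k)^{1-p}$, so $\sum\tau_k=\infty$. Starting at $t=0$ with an arbitrarily large index and iterating, we find $n(t,r_k)\leq r_k^{-\delta}$ for all $t\leq T$ and all large $k$. Hence $w=0$.
\end{proof}

\section{Resonances}\label{sec:res}

From now on $p\geq5$ is odd and the integral in \eqref{eq:osgood} is finite. Constants $C,c>0$ depend only on $p$. For an integer vector $n$ let $|n|=\sum|n_i|$ and
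\[
    Q_n(\zeta)=(n\cdot\zeta)^2-\sum_in_i\zeta_i^2 .
\]
Let $\epsilon^\alpha\in\Z^{p-2}$ and $\epsilon^\beta\in\Z^{p-1}$ be the vectors $(1,1,1)$ and $(1,1,-1,-1)$, each followed by $(p-5)/2$ pairs $(1,-1)$. The unit vectors are denoted by $\mathbf e_i$.

\begin{lemma}\label{lem:freq}
    There are $\alpha\in\R^{p-2}$, $\beta\in\R^{p-1}$ and $C_0$ such that $\alpha_1>0>\alpha_3$, all $\beta_i$ and $\epsilon^\beta\cdot\beta$ are negative, and the following holds for $(\zeta,\epsilon)=(\alpha,\epsilon^\alpha)$ and $(\beta,\epsilon^\beta)$. We have $Q_\epsilon(\zeta)=0$, and
    \[
        |n\cdot\zeta|\geq c|n|^{-C_0}\ \text{ if } n\neq0,\qquad
        |Q_n(\zeta)|\geq c|n|^{-C_0}\ \text{ if } n\notin\{0,\epsilon,\mathbf e_1,\mathbf e_2,\dots\}.
    \]
\end{lemma}
\begin{proof}
    Write $\zeta=(\zeta_1,\zeta')$ and $l=\sum_{i\geq2}\epsilon_i\zeta_i$. Then $Q_\epsilon=2\zeta_1l+l^2-\sum_{i\geq2}\epsilon_i\zeta_i^2$. The last sum has no real linear factor, so $Q_\epsilon$ is irreducible. It vanishes at $(2,2,-1,1,\dots,1)$ in the first case and at $-(3,3,1,1,\dots,1)$ in the second. At these points $l\neq0$ and the sign conditions hold.

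    Choose $\zeta'$ nearby, with $\zeta_i$ a nonzero rational multiple of $2^{1/p_i}$ for distinct primes $p_i\geq5$, and solve $Q_\epsilon=0$ for $\zeta_1$. No nonzero rational polynomial of degree at most four vanishes at $\zeta'$. Substituting for $\zeta_1$ and multiplying by $l^2$, we see that a rational polynomial of degree at most two vanishes at $\zeta$ only if it is a multiple of $Q_\epsilon$.

    Suppose $Q_n=aQ_\epsilon$, that is, $n_in_k=a\epsilon_i\epsilon_k$ for $i\neq k$ and $n_i^2-n_i=a(1-\epsilon_i)$. If $a=0$, then $n$ is zero or some $\mathbf e_i$. If $a\neq0$, then $n$ is a multiple of $\epsilon$, because there are at least three indices, and $n_1^2=n_1$ gives $n=\epsilon$. So the numbers in the lemma are nonzero. They lie in a fixed number field, have bounded denominators, and their conjugates are $O(|n|^2)$. Taking the field norm gives the lower bounds.
\end{proof}

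We fix the scales. Let
\[
    \ell_j=16^j,\quad R_j=e^{\ell_j},\quad x_j=2R_j,\quad \kappa_j=e^{\ell_j^{1/4}},\quad
    \Gamma_j=\min\Big\{\Big(\frac{h(R_j)}{2p}\Big)^{p-1},\ell_j^{6/5}\Big\},
\]
and $A_j=\Gamma_j^{1/(p-1)}$. Note that $\kappa_{j+1}=\kappa_j^2$. Since the integral converges, $\sum\ell_j/\Gamma_j<\infty$. Choose a nondecreasing sequence $q_j\to\infty$ with $\sum q_{j+1}\ell_j/\Gamma_j<\infty$. With a large constant $C_1$, fixed in Section \ref{sec:chain}, put
\begin{gather*}
    \tau_j=\frac{C_1q_{j+1}\ell_j}{\Gamma_j},\qquad t_j=4\sum_{i>j}\tau_i,\qquad K_j=\frac{x_j-x_{j-1}}{2|\epsilon^\beta\cdot\beta|\tau_j},\\
    \eta_j=R_j^{-q_j},\qquad \sigma_{j-1}=\frac{\eta_j^{2p-2}}{K_j}.
\end{gather*}
We only use $j\geq j_0$, where $j_0$ is sufficiently large. In particular $t_{j_0-1}\leq1$, $q_j\geq100$, $\ell_j^{-1/5}\leq\tau_j\leq1$ and $R_j\leq K_j\leq\ell_jR_j$.

Fix $J\geq j_0$. All estimates will be uniform in $J$. A \emph{mode} is a vector $m=(k^j,n^j)_{j_0\leq j\leq J}$ with blocks $k^j\in\Z^{p-2}$ and $n^j\in\Z^{p-1}$. We set
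\[
    \xi_m=\sum_j\big(\kappa_j\,k^j\cdot\alpha+K_j\,n^j\cdot\beta\big),\qquad
    \omega_m=\sum_{j,i}\big(\kappa_j^2k^j_i\alpha_i^2+K_j^2n^j_i\beta_i^2\big),
\]
$D_m=\omega_m-\xi_m^2$ and $T_m=\partial_t+2\xi_m\partial_x$. A \emph{profile} is a family $U=(U_m)$ of functions on $[-1,1]\times\R$. It represents the function
\begin{equation}\label{eq:sum}
    u=\sum_mU_m(t,x)e^{i(\xi_mx-\omega_mt)} .
\end{equation}
Then $iu_t+u_{xx}-F(u)$ is represented by the profile
\begin{gather*}
    \cN(U)_m=(iT_m+\partial_x^2+D_m)U_m-F(U)_m,\\
    F(U)_m=\pm\sum_{m_1-m_2+\dots+m_p=m}U_{m_1}\overline{U_{m_2}}\cdots U_{m_p}.
\end{gather*}

The \emph{resonant} modes are $m=0$ and the following modes with a single nonzero block:
\begin{itemize}
    \item the $p-1$ drivers of level $j$, with $k^j=\mathbf e_i$ or $k^j=\epsilon^\alpha$,
    \item the $p-1$ pumps of level $j$, with $n^j=\mathbf e_i$,
    \item the messenger $m_j^*$ of level $j$, with $n^j=\epsilon^\beta$.
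\end{itemize}
They have $D_m=0$, and pumps and messengers have $\xi_m\leq-cK_j$. We call $m$ a \emph{signal mode} if the sum of its entries is even. The resonant signal modes are $0$ and the messengers. A term of $F(U)_m$ contains an odd number of signal modes exactly when $m$ is a signal mode. Hence $\cN$ commutes with changing the sign of all signal components.

Let $\Pi_j$ be the product of the pump components of level $j$, conjugated where $\epsilon^\beta_i=-1$. Let $\Delta_j$ be the product of the driver components of level $j$, conjugated where $\epsilon_i^\alpha=-1$ and for $k^j=\epsilon^\alpha$.

\begin{lemma}\label{lem:resonant}
    If $U$ has only resonant components and $m$ is resonant, then $F(U)_m=V_m(U)U_m+G_m(U)$. Here $V_m$ is a real polynomial with bounded coefficients, homogeneous of degree $(p-1)/2$ in the $|U_l|^2$, and
    \[
        G_{m_j^*}=c_1U_0\Pi_j,\qquad G_0=\sum_j\big(c_2U_{m_j^*}\overline{\Pi_j}+c_3\Delta_j\overline{U_0}\big)
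    \]
    with real constants $c_1,c_2,c_3\neq0$. Up to constants and conjugations, $G_m$ is, for a pump, the product of $U_0$, the messenger and the other pumps of its level. For a driver it is the product of $U_0^2$ and the other drivers of its level.
\end{lemma}
\begin{proof}
    In a relation $m_1-m_2+\dots+m_p-m=0$, count each resonant mode with its net multiplicity. These numbers sum to zero. If they all vanish, the term belongs to $V_mU_m$.

    Otherwise the multiplicities in some block are a nonzero multiple of those in the relation $\epsilon-\sum\epsilon_i\mathbf e_i=0$. This relation takes $p$ of the $p+1$ places in a pump block, and $p-1$ places in a driver block. As $2(p-1)>p+1$, there is only one such block and the multiple is $\pm1$. Since the multiplicities sum to zero, the remaining one or two places are taken by the mode $0$, in the second case with equal signs.
\end{proof}

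We call $m$ \emph{$j$-admissible} if $k^i=0$ for $i\neq j$ and $n^i=0$ for $i<j$. We also put $\br m=1+\sum_i\kappa_i(|k^i|+|n^i|)$. The second part of the next lemma says that no fast free wave moves to the right.

\begin{lemma}\label{lem:divisors}
    (a) If $m$ is $j$-admissible and not resonant, and $|m|\leq\kappa_j^{c}$, then $|D_m|\geq\kappa_j^{1/2}(1+|\xi_m|)$.

    (b) There is an integer $\nu=\nu(p)>3$ such that every mode satisfies $\xi_m\leq\br m^{\nu-3}$ or $|D_m|\geq\xi_m^2\br m^{3-\nu}$.
\end{lemma}
\begin{proof}
    (a) Let $a_1>a_2>\dots$ be the scales ($\kappa_j$ or $K_i$) of the nonzero blocks of $m$. They are at least $\kappa_j$, and so are their successive ratios. Let $l_i$ and $Q_i$ be the values of $n\cdot\zeta$ and $Q_n(\zeta)$ for these blocks. Then
    \[
        -D_m=\sum_ia_i^2Q_i+2\sum_{i<k}a_ia_kl_il_k,\qquad|\xi_m|\leq Ca_1|m|.
    \]
    If $Q_1\neq0$, the term $a_1^2Q_1$ dominates by Lemma \ref{lem:freq}. If $Q_1=0$, there is a second block because $m$ is not resonant, and $2a_1a_2l_1l_2$ dominates. In both cases $|D_m|\geq ca_1\kappa_j|m|^{-2C_0}$.

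    (b) We may assume $m\neq0$, so that $\br m\geq\kappa_{j_0}$ absorbs constants. Let $i$ be the largest index with $n=n^i\neq0$. If there is none, or if $K_i\leq\br m^{2C_0+8}$, the first alternative holds. Otherwise
    \[
        \xi_m=K_i\,n\cdot\beta+O(\br mK_i^{1/2}),\qquad -D_m=K_i^2Q_n(\beta)+O(\br m^2K_i^{3/2}).
    \]
    If $Q_n(\beta)\neq0$, the second alternative follows. If $Q_n(\beta)=0$, then $n$ is $\epsilon^\beta$ or a unit vector, and $\xi_m<0$.
\end{proof}

\section{The chain of amplifiers}\label{sec:chain}

Nothing in this section depends on $J$. At level $j$ we write $f\prec W$ if, pointwise and for all $a,b\geq0$,
\[
    |\partial_t^a(\kappa_j\partial_x)^bf|\leq\ell_j^{C(a+b+1)}(a!\,b!)^2\,W .
\]
This relation is compatible with sums and products, and at level $j+1$ it implies the same relation at level $j$. If $\varphi$ is real and $\partial_t\varphi,\kappa_j\partial_x\varphi\prec1$, then $e^{i\varphi}\prec1$. To see this one uses the submultiplicative expression
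\begin{equation}\label{eq:smallradius}
    \sum_{a,b}\frac{\ell_j^{-C'(a+b)}}{(a!\,b!)^2}|\partial_t^a(\kappa_j\partial_x)^bf|,
\end{equation}
in which the terms with $a+b\geq1$ sum to at most one if $f=\varphi$ and $C'$ is large.

The amplifier of level $j$ will be contained in the zone
\[
    Z_j=\{(t,x):|t|\leq1,\ |x-x_j|\leq C_2\kappa_j(t+2)\}.
\]
Here $C_2$ is a large constant. In particular, the forward characteristics of the drivers of level $j$ do not leave $Z_j$.

\subsubsection*{Pumps and seeds}
We call $(t_j+2\tau_j,x_j)$ the reading point and $(t_j+3\tau_j,x_{j-1})$ the writing point of level $j$. By the choice of $K_j$ they lie on one characteristic of $m_j^*$. For a pump $m$ of level $j$, the pulse through $(t',x')$ is
\[
    \eta_j\,\chi\Big(\frac1{c_0\tau_j}\Big(t-t'-\frac{x-x'}{2\xi_m}\Big)\Big).
\]
Let $b_m$ be the sum of the pulses through the two points. For the first pump, we divide the pulse through the reading point by a number $\gamma_j$ with $|\gamma_j|\geq\ell_j^{-C}$, which is determined below. Then $T_mb_m=0$, $b_m\prec\eta_j$, and $b_m$ is supported in $|x|\leq R_j^2$.

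The pumps and the messenger have distinct velocities. So if $c_0$ is small, two pulses through one point overlap only near that point, where the pulses through the other point vanish. It follows that
\[
    \Pi_j=\gamma_j^{-1}\Pi_j^r+\Pi_j^w ,
\]
where $\Pi_j^r,\Pi_j^w\geq0$ are the products of the pulses through the reading and the writing point. They are supported in $|t-t'|\leq\tau_j/2$, $|x-x'|\leq R_j/2$.

Let $\rho_j$ be the multiple of $\chi((x-x_j)/\kappa_j)$ with integral one. We define a model messenger $\tilde\mu_j$ and the seed $y_{j-1}$ by
\begin{equation}\label{eq:seed}
    iT_{m_j^*}\tilde\mu_j=c_1\rho_j\Pi_j^r,\qquad i\partial_ty_{j-1}=c_2\tilde\mu_j\overline{\Pi_j},
\end{equation}
both vanishing for $t\leq t_j+\tau_j$. A characteristic of $m_j^*$ spends a time $O(\kappa_j/K_j)$ in $Z_j$, so
\begin{equation}\label{eq:seedsize}
    \tilde\mu_j\prec\eta_j^{p-1}/K_j,\qquad y_{j-1}\prec\sigma_{j-1},\qquad |y_{j-1}(1,x_{j-1})|\geq c\tau_j\sigma_{j-1}.
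\end{equation}
For the lower bound, note that $\tilde\mu_j\Pi_j^w$ has constant phase. At $x=x_{j-1}$ its modulus is at least $c\sigma_{j-1}$ during a time $c\tau_j$. The seed $y_{j-1}$ is independent of $t$ for $t\geq t_{j-1}$. In $Z_{j-1}$ it does not depend on $\gamma_j$, so the definition of the numbers $\gamma_j$ will not be circular.

\subsubsection*{Drivers}
Let $t^*=t_j+\tau_j/2$, and define $\vartheta$ by $e^{2|c_3|\Gamma_j\vartheta}\sigma_j\kappa_j=1$. Then $\Gamma_j^{-1}\leq\vartheta\leq C\tau_j/C_1$, with $C$ independent of $C_1$. Let $\chi_j\prec1$ be a cutoff in time with values in $[0,1]$, equal to one on $[-\vartheta,\vartheta]$ and vanishing for $|t|\geq\vartheta+\Gamma_j^{-1}$. The profile $d_j$ has the components
\[
    d_m=A_j\,\chi_j\Big(t-t^*-\frac{x-x_j}{2\xi_m}\Big)e^{i\varphi_m},\qquad T_m\varphi_m=-V_m(d_j),
\]
where $m$ runs over the drivers of level $j$. Since $V_m(d_j)$ depends only on the moduli, the real phases are found by integration along characteristics. We are still free to add to $\varphi_m$ a function of $x-2\xi_mt$. For all choices made below,
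\begin{equation}\label{eq:drivers}
    iT_md_m=V_m(d_j)d_m,\qquad d_m\prec 1_{Z_j}.
\end{equation}

Put $V=V_0(d_j)$ and $g=c_3\Delta_j$. Two of the drivers move in opposite directions. Hence $g$ vanishes unless $|t-t^*|\leq\vartheta+\Gamma_j^{-1}$ and $x$ lies in $I_j=\{|x-x_j|\leq C\kappa_j\vartheta\}$. We fix $C_1$ so large that, for $x\in I_j$, all drivers vanish unless $t_j<t<t_j+\tau_j$. Let
\[
    \Sigma_j(t)=|c_3|\Gamma_j\,\big|\{t'\leq t:|t'-t^*|\leq\vartheta+\Gamma_j^{-1}\}\big| .
\]
Then $|g|\leq\Sigma_j'$, and $\sigma_je^{\Sigma_j(t)}=e^{2|c_3|}/\kappa_j$ for $t\geq t_j+\tau_j$.

Let $\Psi(t,t',x)$ be the propagator of the real-linear equation $i\dot z=Vz+g\bar z$. For fixed $r\geq0$ we have, as a function of $(t,x)$,
\begin{equation}\label{eq:propagator}
    \Psi(t,t-r,x)\prec e^{\Sigma_j(t)-\Sigma_j(t-r)},\qquad \Psi(t,t-r,x)\prec1\quad\text{if }x\notin I_j.
\end{equation}
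This is Gronwall's lemma in $r$ for the expression \eqref{eq:smallradius} of $\Psi(t'+r,t',x)$. Indeed, the term $Vz$ preserves the modulus, $g$ contributes $\Sigma_j'$, and all derivatives of $V$ and $g$ together contribute $O(1)$.

The response $z_j$ to the seed is the solution of
\begin{equation}\label{eq:response}
    i\partial_tz_j=V(y_j+z_j)+g\,\overline{(y_j+z_j)},\qquad z_j=0\text{ for }t\leq0.
\end{equation}
It is supported in $|x-x_j|\leq C_2\kappa_j$. For $x\in I_j$ it vanishes before $t_j$ and is constant after $t_j+\tau_j$. By \eqref{eq:propagator},
\begin{equation}\label{eq:responsesize}
    z_j\prec\sigma_je^{\Sigma_j(t)},\qquad z_j-z_j(1,\cdot)\prec\sigma_j\quad\text{for }t\geq t_j+\tau_j.
\end{equation}

\begin{lemma}\label{lem:gain}
    The phases $\varphi_m$ can be chosen such that $\gamma_j:=\int z_j(1,x)\,dx$ satisfies $|\gamma_j|\geq\ell_j^{-C}$.
\end{lemma}
\begin{proof}
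    Write $\Psi(1,t_j,x)z=\mathsf a(x)z+\mathsf b(x)\bar z$ and $y=y_j(1,\cdot)$. Then $\mathsf b=0$ outside $I_j$, and $z_j(1,\cdot)=(\mathsf a-1)y+\mathsf b\bar y$ on $I_j$.

    Let $\Phi=\int_{t_j}^tV$. We first choose the free function in the phase of the first driver such that $-ige^{2i\Phi}\geq0$ on the line $x=x_j$. On this line, $Z=e^{i\Phi}z$ solves $\dot Z=|g|\bar Z$. Therefore $|\mathsf b(x_j)|=\sinh\int|g(t,x_j)|\,dt\geq c/(\sigma_j\kappa_j)$.

    By \eqref{eq:seedsize} and \eqref{eq:propagator}, the function $f=\mathsf b\bar y$ satisfies $|f(x_j)|\geq(\ell_j\kappa_j)^{-1}$ and $f\prec\kappa_j^{-1}1_{I_j}$. In particular $|\hat f(\xi)|\leq\ell_j^C(\kappa_j\xi)^{-2}$. By Fourier inversion there is $\xi$ with $|\xi|\leq\ell_j^C/\kappa_j$ and $|\int e^{i\xi x}f\,dx|\geq\ell_j^{-C}$.

    Now add $\xi^{(i)}(x-x_j-2\kappa_j\alpha_it)$ to the phases of the drivers $i=1,2$, where $\xi^{(1)}+\xi^{(2)}=\xi$ and $\alpha_1\xi^{(1)}+\alpha_2\xi^{(2)}=0$. Add also a constant $\phi$ to the first phase. This multiplies $g$, and hence $\mathsf b$, by $e^{i\phi+i\xi(x-x_j)}$. It changes neither $\mathsf a$ nor the values of $z_j$ outside $I_j$. One of the choices $\phi=0,\pi$ gives the claim.
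\end{proof}

Finally, the messenger $\mu_j$ is defined by
\begin{equation}\label{eq:messenger}
    iT_{m_j^*}\mu_j=c_1z_j(1,x)\Pi_j,\qquad\mu_j=0\text{ for }t\leq t_j+\tau_j.
\end{equation}
The right-hand side equals $c_1\gamma_j^{-1}z_j(1,x)\Pi_j^r$. By the definition of $\gamma_j$ we can write $\gamma_j^{-1}z_j(1,\cdot)-\rho_j=f'$ with $f\prec1_{Z_j}$. So $\mu_j-\tilde\mu_j-c_1f\Pi_j^r/(2i\xi_{m_j^*})$ solves the same transport equation with the source $-c_1f\,T_{m_j^*}\Pi_j^r/(2\xi_{m_j^*})$. Since $T_{m_j^*}\Pi_j^r\prec\eta_j^{p-1}$, we obtain
\begin{equation}\label{eq:messengersize}
    \mu_j\prec\eta_j^{p-1}/K_j,\qquad\mu_j-\tilde\mu_j\prec\kappa_j\eta_j^{p-1}/K_j^2\quad\text{outside }Z_j.
\end{equation}

Let $\lambda\in[-1,1]$ be a parameter. The \emph{leading profile} $L_j$ has the components $d_m$ and $b_m$ at the drivers and pumps of level $j$, the component $\lambda\mu_j$ at $m_j^*$, and $\lambda(z_j+y_{j-1})$ at $m=0$. It is supported in $|x|\leq R_j^2$, and it does not depend on $\lambda$ for $t\leq0$.

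\section{Approximate solutions}\label{sec:approx}

We add the levels one at a time, starting from the farthest, and correct the error after each step. The corrections must be small compared to waves of very different sizes, so we need weights. Put
\[
    \theta_j=e^{-\ell_j^{1/6}},\qquad M_j=e^{\ell_j^{1/8}},\qquad\hat\eta_j=\eta_j/\theta_j,\qquad P(m)=\prod_i\hat\eta_i^{|n^i|}.
\]
Every fixed power of $M_j$ is small compared to $\theta_j^{-1}$. The same relation holds between $\theta_{j+2}^{-1}$ and $\kappa_j$, and between $\kappa_j$ and $R_j$. The sizes allowed for the signal inside and outside $Z_j$ are
\[
    S_j(t)=\theta_{j+1}^{2-2p}\sigma_je^{\Sigma_j(t)},\qquad
    B_j(t)=\max\Big\{S_j(0),\ \frac{\kappa_j}{K_j}\hat\eta_j^{2p-2}S_j(t)\Big\}.
\]
Both are nondecreasing, $B_j\leq S_j\leq1$, and $S_{j-1}(0)=\hat\eta_j^{2p-2}/K_j$. Moreover
\begin{equation}\label{eq:B}
    S_{j-1}(0)\leq B_j(t)\leq C\theta_{j+1}^{2-2p}S_{j-1}(0)\qquad\text{for }t\geq t_j+\tau_j.
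\end{equation}

The weight $W^j_m(t,x)$ is zero if $m$ is not $j$-admissible, and also if $k^j\neq0$ and $(t,x)\notin Z_j$. In all other cases $W^j_m=P(m)$ if $m$ is not a signal mode, and
\[
    W^j_m=\max\Big\{\min\Big(P(m),\frac{B_j(t)}{P(m)}\Big),\ S_j(t)P(m)1_{Z_j}\Big\}
\]
if $m$ is a signal mode. Always $W_m^j\leq P(m)$. If $m=m_1-m_2+\dots+m_p$, then
\begin{equation}\label{eq:supermult}
    W^j_{m_1}\cdots W^j_{m_p}\leq W^j_m.
\end{equation}
Indeed, $\prod P(m_i)\leq P(m)$ by the triangle inequality. If $m$ is a signal mode, then so is some $m_k$, and we also use $P(m)\prod_{i\neq k}P(m_i)\leq P(m_k)$.

For $\frac14\leq r\leq1$ define, pointwise in $(t,x)$,
\[
    [f]_{j,r}=\sum_{a,b}\frac{r^{a+b}\kappa_j^{b/2}}{(a!\,b!)^s}|\partial_t^a\partial_x^bf|,\qquad\text{and}\qquad
    \|U\|_{j,r}=\sum_me^{|m|}\sup_{x\leq R_j^2,\ |t|\leq1}\frac{[U_m]_{j,r}}{W^j_m},
\]
with $0/0=0$. We fix $s=s(p)$ so large that each relation $f\prec W$ of Section \ref{sec:chain} gives $[f]_{j,1}\leq M_jW$. The expression $[\,\cdot\,]_{j,r}$ is submultiplicative. By \eqref{eq:supermult}, the $p$-linear convolution which defines $F$ is therefore bounded for $\|\cdot\|_{j,r}$. Derivatives cost radius:
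\begin{equation}\label{eq:cauchy}
    [\partial_tf]_{j,r-\delta}+\kappa_j^{1/2}[\partial_xf]_{j,r-\delta}\leq C\delta^{-s}[f]_{j,r}.
\end{equation}

Let $U^\res$ be the resonant part of $U$. On profiles with only resonant components we define the real-linear operator $(\Lambda v)_m=iT_mv_m-(F'(d_j)v)_m$, where $m$ is resonant.

\begin{lemma}\label{lem:linear}
    Let $f=f^\res$ vanish for $x\geq R_j^2$ and near $t=-1$. Then $\Lambda v=f$ has a unique solution vanishing near $t=-1$. It vanishes for $x\geq R_j^2$, and $\|v\|_{j,r}\leq M_j^C\|f\|_{j,r}$.

    If $m$ is a pump or messenger of level at least $j$ and $[f_m]_{j,r}\leq a(t)1_{Z_j}$ with $a$ nondecreasing, then $[v_m]_{j,r}\leq M_j^C\kappa_jK_j^{-1}a(t)$.
\end{lemma}
\begin{proof}
    We read off $\Lambda$ from Lemma \ref{lem:resonant}. For pumps and messengers the equation is $iT_mv_m=V_m(d_j)v_m+f_m$. We integrate along characteristics, using the elapsed time as the variable of integration. The phase factors are $\prec1$, so
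    \[
        [v_m]_{j,r}(t,x)\leq M_j^C\int_{-1}^t[f_m]_{j,r}\big(t',x-2\xi_m(t-t')\big)\,dt'.
    \]
    At level $i\geq j$ the characteristic spends a time $O(\kappa_j/K_i)$ in $Z_j$, which gives the last claim. The weight of a pump is constant. For a messenger we have $P(m)=\hat\eta_i^{p-1}$, and
    \[
        \kappa_jK_i^{-1}S_jP(m)\leq\min\big(P(m),B_j/P(m)\big)
    \]
    by the definition of $B_j$. In both cases the integral of $W^j_m$ is at most $CW^j_m(t,x)$. These waves move to the left, so the support condition is preserved.

    For a driver the equation has the additional term $d_m\sum_la_{ml}\real(\overline{d_l}v_l)$, where $l$ runs over the drivers and $a_{ml}\prec1$ is real. By \eqref{eq:drivers},
    \[
        T_m\real(\overline{d_m}v_m)=\imag(\overline{d_m}f_m).
    \]
    Thus two integrations along characteristics give $v_m$, and neither leaves $Z_j$.

    For $m=0$ the equation is $i\partial_tv_0=Vv_0+g\overline{v_0}+f_0$, and we use \eqref{eq:propagator}. The weight $W^j_0$ is nondecreasing in $t$, and for $x\in I_j$ it is a constant multiple of $e^{\Sigma_j(t)}$.
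\end{proof}

Let $U^{J+1}$ be the profile whose only component is $\lambda y_J$ at $m=0$. Put $r_{J+1}=1$ and $r_j=r_{j+1}-2^{-j}\geq\frac12$.

\begin{theorem}\label{thm:approx}
    For $j=J,\dots,j_0$ there are profiles $v_j,e_j$, vanishing for $x\geq R_j^2$, such that $U^j=U^{j+1}+L_j+v_j$ satisfies
    \[
        \cN(U^j)=\cN(U^{j+1})+e_j\qquad\text{for }t\geq-\tfrac34,
    \]
    and
    \begin{equation}\label{eq:approx}
        \|v_j\|_{j,r_j}\leq\kappa_j^{-1/5},\qquad\sum_m\frac{e^{|m|/2}}{P(m)^{7/8}}\sup\,[e_{j,m}]_{j,1/4}\leq\exp(-\kappa_j^c).
    \end{equation}
    Only $j$-admissible modes occur in $v_j$ and $e_j$. These profiles are polynomials in $\lambda$ and do not depend on $\lambda$ for $t\leq0$. Replacing $\lambda$ by $-\lambda$ changes the sign of the signal components and leaves the others unchanged.
\end{theorem}
\begin{proof}
    Assume that the levels above $j$ have been treated. We drop the index $j$ from $\kappa,M,\theta,W,B,S$ and from the norms, and work in $x\leq R_j^2$. There $d_i=0$ and $z_i=0$ for $i>j$. Write
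    \[
        U=U^{j+1}+L_j,\qquad Y=U^{J+1}+\sum_{i>j}L_i,\qquad E=\cN(U)-\cN(U^{j+1}).
    \]
    The error $E$ vanishes for $x\geq R_j^2$. Let $\psi(t)$ be a Gevrey cutoff which vanishes near $t=-1$ and equals one for $t\geq-\frac34$.

    \emph{The size of $U$.} By \eqref{eq:B} we have $W^i_m\leq C\theta_{j+2}^{2-2p}W_m$ for $i>j$. Since $\kappa_{j+1}=\kappa^2$, it follows that
    \begin{equation}\label{eq:old}
        \|U^{j+1}-Y\|_{r_{j+1}}\leq C\theta_{j+2}^{2-2p}\sum_{i>j}\kappa_i^{-1/5}\leq\kappa^{-1/3}.
    \end{equation}
    For $i\geq j$ we have $B\geq\hat\eta_i^{2p-2}/K_i$ on the supports of $\mu_i$ and $y_{i-1}$, where for $i=j$ we use \eqref{eq:B}. So these functions and the pumps of level $i$ have norm at most $CM_i\theta_i$. By \eqref{eq:responsesize}, $z_j$ has norm at most $M\theta$. Therefore
    \begin{equation}\label{eq:neardrivers}
        \|d_j\|_1\leq CM,\qquad\|U-d_j\|_{r_{j+1}}\leq\theta^{1/2}.
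    \end{equation}
    In particular the nonresonant part of $E$, which is that of $F(U^{j+1})-F(U)$, has norm at most $M^C$.

    \emph{The resonant part of $E$.} We claim that
    \begin{equation}\label{eq:consistent}
        \|\Lambda^{-1}\psi E^\res\|_{r_{j+1}}\leq\kappa^{-1/4}.
    \end{equation}
    By Lemma \ref{lem:linear} we may ignore terms of norm at most $M^C\kappa^{-1/3}$. This applies to $\partial_x^2L_j$, and by \eqref{eq:old} we may replace $U^{j+1}$ by $Y$. We are left with
    \[
        iT_m(L_j)_m-F(Y+L_j)_m+F(Y)_m,
    \]
    to which Lemma \ref{lem:resonant} applies. Apart from the drivers, the components of $Y+L_j$ have seminorms $[\,\cdot\,]_1$ with sum at most $M^C/\kappa$. Hence we may replace $V_m(Y+L_j)$ by $V_m(d_j)$ and $V_m(Y)$ by zero. For the same reason we may drop $G_m$ for drivers and pumps. We go through what remains, omitting the factor $\lambda$.

    For a driver nothing remains, by \eqref{eq:drivers}. For pumps and messengers there are the terms $V_m(d_j)b_m$ and $V_m(d_j)\mu_i$. They are supported in $Z_j$, and the last part of Lemma \ref{lem:linear} shows that they contribute at most $M^C\kappa/K_j$ to \eqref{eq:consistent}.

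    For $m=m_i^*$ there is also a term $c_1f\Pi_i$. If $i=j$, then $f=z_j-z_j(1,\cdot)+\sum_{k=j-1}^Jy_k$ by \eqref{eq:messenger}, and $t\geq t_j+\tau_j$ on the support of $\Pi_j$. If $i>j$, then $f=z_j+y_{j-1}$, and $t\leq t_j$ on the support of $\Pi_i$. In both cases \eqref{eq:responsesize} gives $[f]_1\leq CMB$ there. Since $[\Pi_i]_1\leq\theta_iP(m)$ and $BP(m)\leq\max(B,P(m)^2)W_m\leq W_m/K_j$, these terms may be ignored.

    For $m=0$, equations \eqref{eq:seed} and \eqref{eq:response} leave
    \[
        Vy+g\bar y+c_2(\mu_j-\tilde\mu_j)\overline{\Pi_j},\qquad y=y_{j-1}+\sum_{j<i\leq J}y_i .
    \]
    In $Z_j$ this has seminorm at most $M^C\kappa S/K_j$. Indeed $\sigma_{j+1}\leq\sigma_j/K_j$, $\sigma_{j-1}\leq1/K_j$, and $S\geq1/\kappa$ where $y_{j-1}$ or $\Pi_j$ is nonzero. Outside $Z_j$ only the last term is present, and by \eqref{eq:messengersize} its seminorm is at most $M^C\kappa B/K_j$. This proves \eqref{eq:consistent}.

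    \emph{The iteration.} We want to make $e(v)=\cN(U+v)-\cN(U)+\psi E$ small. Put $H(v)=F(U+v)-F(U)-\partial_x^2v-\psi E$ and define $\mathcal Tv$ by
    \[
        (\mathcal Tv)^\res=\Lambda^{-1}\big(H(v)-F'(d_j)v^\res\big)^\res,\qquad(\mathcal Tv)_m=\frac{H(v)_m-iT_mv_m}{D_m}.
    \]
    The second formula is used for the modes covered by Lemma \ref{lem:divisors}(a). All other components of $\mathcal Tv$ are zero. Let
    \[
        \|v\|_r^*=\|v^\res\|_r+\kappa^{1/5}\|v-v^\res\|_r,\qquad N=\lfloor\kappa^{1/(30s)}\rfloor,\qquad\delta=\frac{2^{-j}}{N+1}.
    \]
    Then $\delta^{-2s}\leq\kappa^{1/10}$. Suppose $r_j+\delta\leq r\leq r_{j+1}$ and $\|v\|^*_r,\|v'\|_r^*\leq\kappa^{-1/5}$. Lemmas \ref{lem:divisors}(a) and \ref{lem:linear}, together with \eqref{eq:cauchy} and \eqref{eq:neardrivers}, give
    \[
        \|\mathcal Tv-\mathcal Tv'\|^*_{r-\delta}\leq M^C\big(\theta^{1/2}+\kappa^{-1/5}+\delta^{-2s}\kappa^{-3/10}\big)\|v-v'\|_r^*\leq\tfrac12\|v-v'\|^*_r.
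    \]
    By \eqref{eq:consistent}, $\|\mathcal T0\|^*_{r_{j+1}}\leq2\kappa^{-1/4}$. We set $v_j=\mathcal T^N0$ and $e_j=e(v_j)$. Then $\|v_j\|_{r_j}^*\leq4\kappa^{-1/4}$ and $\|v_j-\mathcal Tv_j\|^*_{r_j}\leq2^{-N}$.

    The resonant part of $e_j$ is $\Lambda(v_j-\mathcal Tv_j)^\res$. At the modes of Lemma \ref{lem:divisors}(a), $e_j$ equals $D_m(v_j-\mathcal Tv_j)_m$. For $|m|>\kappa^c$ it equals $F(U)-F(U+v_j)+\psi E$, and this part has norm at most $M^C$. Since
    \begin{equation}\label{eq:symbols}
        1+|\xi_m|+|D_m|\leq C(1+|m|)^2\kappa_j^2P(m)^{-1/8}
    \end{equation}
    for $j$-admissible $m$, the second bound in \eqref{eq:approx} follows.

    The statements about $\lambda$ hold because $\mathcal T$ is polynomial, uses only present and earlier times, and commutes with changing the sign of $\lambda$ and of the signal components.
\end{proof}

\section{Nonuniqueness on the line}\label{sec:main}

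We can now state and prove the main theorem.

\begin{theorem}\label{thm:main}
    Let $p\geq5$ be odd, and take either sign in \eqref{eq:NLS}. Let $h:[0,\infty)\to[1,\infty)$ be nondecreasing with
    \[
        \int_1^\infty\frac{dr}{r\,h(r)^{p-1}}<\infty .
    \]
    Then there is a continuum of distinct solutions $u\in C^\infty([-\frac12,1]\times\R)$ of \eqref{eq:NLS} which all coincide for $t\leq0$. They satisfy $|u(t,x)|\leq h(|x|)$ and
    \begin{equation}\label{eq:mainbound}
        \|\partial_t^a\partial_x^bu(t)\|_{L^2(-R,R)}\leq\exp\big(C_{a,b}(\log R)^{1/4}\big)
    \end{equation}
    for all $a,b\geq0$ and $R\geq2$, with constants $C_{a,b}$ that also depend on $p$ and $h$.
\end{theorem}

The error $e_j$ is far smaller than anything the amplifiers of level at most $j$ can make visible. The danger is that it reaches an amplifier of much higher level. We exclude this with weights that grow as $x\to+\infty$. Such weights are harmless for waves moving to the left. By Lemma \ref{lem:divisors}(b), a fast component moving to the right can be estimated by its own derivatives.

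First we collect the bounds on the approximate solution. For $\Omega\subset[-1,1]\times\R$ let
\[
    |U|_{N,\Omega}=\max_{a+b+d\leq N}\sum_m\frac{\br m^d}{P(m)^{1/2}}\sup_\Omega|\partial_t^a\partial_x^bU_m|.
\]
We write $\mathsf C_N$ for any quantity of the form $\exp(C(N+1)^{3/2})$. Since $\kappa_i^N\hat\eta_i^{1/8}\leq\exp(N\ell_i^{1/4}-\ell_i)\leq\mathsf C_N$, every $j$-admissible mode satisfies
\[
    \br m^N\leq\mathsf C_N\kappa_j^Ne^{|m|/4}P(m)^{-1/8}.
\]
Outside $Z_j$, a mode with $W^j_m\neq0$ either has $P(m)\leq\hat\eta_j$, or it is $m=0$ with weight $B_j\leq\hat\eta_j$. So Section \ref{sec:approx} gives
\begin{equation}\label{eq:levels}
\begin{gathered}
    |L_j+v_j|_{0,Z_j}\leq(p-1)A_j+\tfrac14,\qquad|L_j+v_j|_{N,Z_j}\leq\mathsf C_N\kappa_j^{N+1},\\
    |L_j+v_j|_{N,Z_j^c}\leq\mathsf C_NR_j^{-2},\qquad|e_j|_{N,[-1,1]\times\R}\leq\mathsf C_N\kappa_j^N\exp(-\kappa_j^c).
\end{gathered}
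\end{equation}
By \eqref{eq:symbols}, the third bound remains true if each component is multiplied by $\xi_m$. The profile $U^{J+1}$ satisfies the third bound everywhere, with $j=J+1$.

Let $\chi_+(x)$ be a Gevrey cutoff which vanishes for $x\leq-1$ and equals one for $x\geq0$, and put $\cU=\chi_+U^{j_0}$. For $t\geq-\frac34$ we have
\[
    \cN(\cU)=\chi_+\cN(U^{J+1})+\chi_+\sum_je_j+e_*,
\]
where $e_*$ is supported in $-1\leq x\leq0$ and $|e_*|_{N,[-1,1]\times\R}\leq\mathsf C_NR_{j_0}^{-2}$. Let $\mathcal E$ be $\chi_+\sum e_j+e_*$ multiplied by a Gevrey cutoff in time which vanishes for $t\leq-\frac34$ and equals one for $t\geq-\frac12$.

Fix a smooth function $\varrho(x)\geq1$ comparable to $1+\max(x,0)$, with $0\leq\varrho'\leq1$. Summing \eqref{eq:levels} over $j$, we find for $X\geq e$ that
\begin{equation}\label{eq:background}
    |\cU|_{0,\{\varrho\leq X\}}^{p-1}\leq C(\log X)^{6/5},\qquad|\cU|_{N,\{\varrho\leq X\}}\leq\mathsf C_Ne^{C(N+1)(\log X)^{1/4}}.
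\end{equation}
With $\nu$ from Lemma \ref{lem:divisors}(b) we define, at fixed time,
\[
    \|w\|_{(N)}=\max_{\nu k+a+b+d\leq N}\sum_m\frac{\br m^d}{P(m)^{1/2}}\|\varrho^k\partial_t^a\partial_x^bw_m\|_{L^2(\R)}.
\]
The support of $\chi_+e_j$ lies in $[-1,R_j^2]$, and $R_j^{3N+1}\leq\exp(N^3/2+C\ell_j^{3/2})$. Since $\kappa_j^c$ is much larger than $\ell_j^{3/2}$,
\begin{equation}\label{eq:source}
    \|\mathcal E(t)\|_{(N)}\leq Ce^{N^3}R_{j_0}^{-2}.
\end{equation}

\begin{lemma}\label{lem:stability}
    The equation $\cN(\cU+w)-\cN(\cU)+\mathcal E=0$, with $w=0$ for $t\leq-\frac34$, has a solution on $[-1,1]$ which satisfies
    \[
        \|w(t)\|_{(N)}\leq Ce^{3N^3}R_{j_0}^{-2}\qquad\text{for all }N\geq0.
    \]
\end{lemma}
\begin{proof}
    The equation reads
    \begin{equation}\label{eq:w}
        (iT_m+\partial_x^2+D_m)w_m=\mathcal G_m-\mathcal E_m,\qquad\mathcal G=F(\cU+w)-F(\cU).
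    \end{equation}
    The norm $\sum_mP(m)^{-1/2}\|w_m\|_{H^1}$ is an algebra norm and is preserved by the linear flow. So there is a unique local solution. For fixed $J$ the profile $\cU$ is smooth and compactly supported, and $|\xi_m|+|D_m|\leq C_J\br m^2$. By the usual persistence of regularity and decay, the solution continues, with all $\|w\|_{(N)}$ finite, as long as $\|w\|_{(1)}$ is bounded.

    It remains to prove an a priori bound that is uniform in $J$. Let $N_*$ be large depending on $J$, and put
    \[
        Y_N=e^{-(2+t)N^3}\|w\|_{(N)},\qquad Y_*=\max_{N\leq N_*}Y_N .
    \]
    We work on an interval on which $Y_*\leq1$.

    \emph{The linear part.} Let $f=\partial_t^a\partial_x^bw_m$ and $\tilde f=\partial_t^a\partial_x^b(\mathcal G_m-\mathcal E_m)$. As $0\leq\varrho'\leq1$, the weighted mass identity gives
    \[
        \frac d{dt}\|\varrho^kf\|_{L^2}\leq2k\max(\xi_m,0)\|\varrho^{k-1}f\|_{L^2}+2k\|\varrho^{k-1}f_x\|_{L^2}+\|\varrho^k\tilde f\|_{L^2}.
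    \]
    By Lemma \ref{lem:divisors}(b), where in the second alternative we solve \eqref{eq:w} for $D_mf$,
    \[
        \max(\xi_m,0)|f|\leq\br m^{\nu-3}\big(|f|+|f_t|+2|f_x|+|f_{xx}|+|\tilde f|\big).
    \]
    Lowering $k$ by one frees $\nu$ units of order, and the right-hand side uses at most $\nu-1$. Hence
    \begin{equation}\label{eq:energy}
        \frac d{dt}\|w\|_{(N)}\leq CN\big(\|w\|_{(N-1)}+\|\mathcal G-\mathcal E\|_{(N-1)}\big)+\|\mathcal G-\mathcal E\|_{(N)}.
    \end{equation}

    \emph{The nonlinear part.} We claim that for $N\leq N_*$
    \begin{equation}\label{eq:nonlinear}
        e^{-(2+t)N^3}\|\mathcal G\|_{(N)}\leq C(N+1)^{12/5}Y_N+CY_*.
    \end{equation}
    The profile $\mathcal G$ is a sum of $p$-linear convolutions with at least one factor $w$. The function $P^{-1/2}$ is submultiplicative and $\br m$ is subadditive, so we can distribute the powers of $\br m$ over the factors just like derivatives. We give $\varrho^k$ to the factor $w$ which received most of these operations and estimate it in $L^2$. All other factors are estimated in $L^\infty$, which costs one derivative for a factor $w$. If $N_1\geq N_2\geq\dots$ are the orders of the factors $w$, then $\sum N_i\leq N$, and these factors contribute
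    \[
        C\|w\|_{(N_1)}\prod_{i\geq2}\|w\|_{(N_i+1)}.
    \]
    We split the factors $\cU$ at $\varrho=X_N:=\exp(C_3(N+1)^2)$, with $C_3$ large.

    Consider first the region $\varrho\leq X_N$, together with the terms that contain no factor $\cU$. If $N_1=N$, all operations fall on one factor and there is no combinatorial coefficient. By \eqref{eq:background} these terms give the first summand in \eqref{eq:nonlinear}. If $N_1<N$, then
    \[
        N_1^3+\sum_{i\geq2}(N_i+1)^3\leq N^3-cN^2+C,
    \]
    as one sees by distinguishing $N_1\geq0.9N$ and $N_1<0.9N$. The factors $\cU$ and the combinatorial coefficients cost only $\mathsf C_N$. So these terms contribute at most $CY_*$.

    In a region $X\leq\varrho\leq2X$ with $X\geq X_N$ we insert a factor $\varrho/X$, which raises $N_1$ by $\nu$. By \eqref{eq:background}, the contribution to the left-hand side of \eqref{eq:nonlinear} is at most
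    \[
        X^{-1}\exp\big(C(N+1)^2+C(N+1)(\log X)^{1/4}\big)Y_*\leq X^{-1/2}Y_*
    \]
    if $C_3$ is large. This is summable over dyadic $X$. The step needs $N+\nu\leq N_*$. For larger $N$, however, $\cU$ vanishes on $\{\varrho\geq X_N\}$ by the choice of $N_*$. This proves \eqref{eq:nonlinear}.

    Combining \eqref{eq:source}, \eqref{eq:energy} and \eqref{eq:nonlinear}, we obtain
    \[
        Y_N'\leq\big(C(N+1)^{12/5}-N^3\big)Y_N+CY_*+CR_{j_0}^{-2}\leq C\big(Y_*+R_{j_0}^{-2}\big).
    \]
    The constants do not depend on $N$, $N_*$, $J$ or $j_0$. Gronwall's lemma gives $Y_*\leq CR_{j_0}^{-2}$, which closes the bootstrap for large $j_0$. Finally we let $N_*\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Let $u^{J,\lambda}$ be the function which $\cU+w$ represents through \eqref{eq:sum}. For $t\geq-\frac12$ it solves \eqref{eq:NLS} up to the force
    \[
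        \chi_+\big(i\lambda\partial_ty_J+\lambda\partial_x^2y_J-F(\lambda y_J)\big).
    \]
    By \eqref{eq:seedsize}, this force tends to zero uniformly as $J\to\infty$.

    By \eqref{eq:levels} and Lemma \ref{lem:stability}, we have $|u^{J,\lambda}|\leq(p-1)A_j+\frac12\leq h(R_j)$ in $Z_j$, and $|u^{J,\lambda}|\leq1$ outside the zones. Hence $|u^{J,\lambda}|\leq h(|x|)$. Since $q_j\to\infty$, for every $n$ there is a constant $C_n$, independent of $J$, with
    \[
        (|\xi_m|+|\omega_m|)^n\leq C_n\br m^{2n}P(m)^{-1/2}.
    \]
    So our norms also control derivatives which fall on the exponentials in \eqref{eq:sum}. The contribution of $w$ is bounded in $L^2(\R)$ with all its derivatives. The derivatives of the contribution of level $j$ are bounded by a power of $\kappa_j$ on $Z_j$, which has width $O(\kappa_j)$. They are $O(R_j^{-2})$ on the rest of $[-1,R_j^2]$. This gives \eqref{eq:mainbound} for $u^{J,\lambda}$, uniformly in $J$ and $\lambda$. By the Arzelà--Ascoli theorem, every sequence $u^{J,\lambda_J}$ with $J\to\infty$ has a subsequence which converges in $C^\infty_{\mathrm{loc}}([-\frac12,1]\times\R)$. The limit solves \eqref{eq:NLS} and obeys the stated bounds.

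    It remains to see that there are many limits. By Theorem \ref{thm:approx} and the wellposedness of \eqref{eq:w}, the function $u^{J,\lambda}$ is continuous in $\lambda$ and independent of $\lambda$ for $t\leq0$. Moreover, $\frac12(u^{J,1}-u^{J,-1})$ is represented by the signal components of $\cU+w$ for $\lambda=1$.

    Write $\kappa=\kappa_{j_0}$. By Lemma \ref{lem:gain} there is a point $x^*$, independent of $J$, with $|z_{j_0}(1,x^*)|\geq\ell_{j_0}^{-C}\kappa^{-1}$. At $(1,x^*)$ the signal components of $v_{j_0}$ sum to at most
    \[
        \kappa^{-1/5}\max\big(B_{j_0}(1)^{1/2},S_{j_0}(1)\big)\leq\kappa^{-11/10}.
    \]
    All remaining signal components other than $z_{j_0}$ sum to $O(R_{j_0}^{-2})$. Therefore
    \[
        |u^{J,1}(1,x^*)-u^{J,-1}(1,x^*)|\geq\kappa^{-2}\qquad\text{for all }J.
    \]
    Pass to a subsequence along which $u^{J,-1}$ converges to a solution $u^-$. Given $a\in[0,\kappa^{-2}]$, choose $\lambda_J$ with $|u^{J,\lambda_J}-u^{J,-1}|(1,x^*)=a$, and pass to a further subsequence. The limit $u^a$ is a solution which equals $u^-$ for $t\leq0$ and satisfies $|u^a-u^-|(1,x^*)=a$. Different values of $a$ give different solutions.
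\end{proof}

\end{document}
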